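# Stabilization of a cubic lattice in a driven three-dimensional condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic modulation of the interaction stabilizes a square lattice in a two-dimensional Bose–Einstein condensate (BEC), a result so far explained by the competition of two standing waves. We address the three-dimensional problem without restricting the number, directions, amplitudes or phases of the waves. Near the instability threshold of a weakly damped condensate, we derive the amplitude equation in closed form, including the non-coplanar four-wave processes that are absent in a plane. We then prove that the simple cubic lattice is the unique global minimizer of its Lyapunov functional for driving frequencies $1.26\le\omega/\mu<\omega_c/\mu\approx1.564$, where $\mu$ is the chemical potential. This holds for a three-parameter family of damping laws, and the upper limit is sharp for this family. In the same range all planar patterns are unstable. For slow driving, a stable pattern needs at least of order $(\mu/\omega)^2$ standing waves.

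## I. Introduction

In a cold atomic gas the interaction strength can be varied in time almost at will, which makes condensates well suited to the study of pattern formation under driving [1]. A harmonic modulation amplifies Bogoliubov modes at half the driving frequency. This resonance fixes the wavelength of the resulting Faraday pattern, while its geometry is decided by the nonlinear coupling of the modes.

Faraday waves in a BEC were predicted in Ref. [2], with the amplitude equation for stripes given in Ref. [3], and were first observed in an elongated cloud [4]. In two dimensions, lattices were produced by bichromatic driving [5], and a square lattice was later found to emerge under a single frequency [6]. Fujii *et al.* explained it as a stable fixed point of the equations for two standing waves [7]. Secondary instabilities of stripes in one and two dimensions were recently studied in Ref. [8]. The review of Vasić *et al.* [9] names three dimensions as an open direction, and we know of no result on pattern selection in that case.

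The new difficulty is geometric. Four vectors on a circle add to zero only in opposite pairs, whereas on a sphere they can also form non-coplanar quartets. These quartets make the phases of the waves relevant and allow couplings to cancel by interference. Three-dimensional pattern selection is therefore usually studied on a prescribed lattice [10] or by comparing a list of trial structures [11]. Here we obtain a bound that covers all finite superpositions of resonant waves, periodic or not.

In the following we first describe the model and its parametric resonance. We then derive the amplitude equation by the multiple-time-scale method, in the manner used for classical Faraday waves [12]. Afterwards we prove a lower bound on its Lyapunov functional and show that only the cubic lattice attains it. Finally, we discuss planar patterns and slow driving.

## II. Methods and general considerations

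We set $\hbar$, the atomic mass, the mean density and $\mu$ to unity, and consider the Gross–Pitaevskii (GP) equation

$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+(1+\varepsilon\cos\omega t)|\psi|^2+\hat\eta\,\partial_t|\psi|^2\Big]\psi . \tag{1}
$$

The operator $\hat\eta$ multiplies a Fourier component with wave number $q\ne0$ by $\eta(q)=2\Gamma(q)/q^2$. This term conserves the atom number and damps Bogoliubov modes at the rate $\Gamma(q)$. We allow any nonzero law

$$
\Gamma(q)=\Gamma_0+\Gamma_1q+\Gamma_2q^2,\qquad \Gamma_j\ge0 . \tag{2}
$$

The first term is a uniform rate, as assumed in Ref. [7]. The second is the energy damping caused by a three-dimensional thermal cloud [13], and the third is viscous.

With $\psi=\sqrt{1+n}\,e^{i\varphi}$, Eq. (1) becomes $\delta\mathcal L/\delta n=\hat\eta\,\partial_tn$, where

$$
\mathcal L=\Big\langle \tfrac12(1+n)|\nabla\varphi|^2-\frac{|\nabla n|^2}{8(1+n)}-\tfrac12(1+\varepsilon\cos\omega t)n^2\Big\rangle . \tag{3}
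$$

Angular brackets denote spatial averages, and $\varphi$ is fixed by the continuity equation. To fourth order, the first term equals

$$
\tfrac12\big\langle|\nabla\chi|^2-n|\nabla\chi|^2+|P(n\nabla\chi)|^2\big\rangle,
$$

where $-\nabla^2\chi=\partial_tn$ and $P$ projects onto gradients.

The resonant wave number $k$ follows from $\omega^2=16\kappa(1+\kappa)$, with $\kappa=k^2/4$. We use the abbreviations

$$
p=\frac1{1+\kappa},\quad \beta=\kappa p,\quad v=\frac{2\kappa}{1+2\kappa},\quad s=\frac{q^2}{k^2},\quad \tau=\frac{\omega t}2,\quad \nu=\frac{4\Gamma(k)}{\omega}\ll1 .
$$

The function $\zeta(s)=\eta(q)/\eta(k)$ is a convex combination of the three pure laws $s^{-\sigma}$ with $\sigma=1,\frac12,0$. For a mixture we put $\sigma=-\zeta'(1)$.

Small density waves are governed by the damped Mathieu operator

$$
L_s=s^{-1}\partial_\tau^2+\nu\zeta(s)\,\partial_\tau+p+\beta s+p\varepsilon\cos2\tau . \tag{4}
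$$

The lowest threshold belongs to the first tongue and lies at $s=1+O(\nu^2)$, with $p\varepsilon_c=2\nu+O(\nu^3)$. Up to $O(\nu^2)$, the neutral solution $a(\tau)$ and the adjoint solution $a^\dagger(\tau)=a(-\tau)$ are

$$
a=\cos\theta+\tfrac\nu8\sin3\theta,\qquad a^\dagger=\sin\theta+\xi\cos\theta-\tfrac\nu8\cos3\theta, \tag{5}
$$

where $\theta=\tau+\pi/4-\xi/2$.

The small phase $\xi$ is fixed by the requirement that we are at the tip of the tongue. This condition reads $\overline{a^\dagger(\partial_sL_s)a}=0$, where the bar is a time average. It gives $(1+\beta)\xi-\nu\zeta'(1)=0$, or $\xi=-\nu\sigma/(1+\beta)$.

## III. Amplitude equation in three dimensions

Close to the threshold, $\Delta=\varepsilon/\varepsilon_c-1\ll\nu^2$, we write

$$
n=f(\mathbf r)\,a(\tau)+\sum_{\mathbf q\ne0}B_{\mathbf q}\,b_s(\tau)\,e^{i\mathbf q\cdot\mathbf r}+\dots,\qquad f=\sum_{\mathbf k\in K}A_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}. \tag{6}
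$$

Here $K=-K$ is any finite set on the resonant sphere. The amplitudes $A_{-\mathbf k}=A_{\mathbf k}^*$ vary slowly, and $B_{\mathbf q}$ are the Fourier coefficients of $f^2$.

Since $f\nabla f=\frac12\nabla f^2$ and $|\nabla f|^2=(k^2+\frac12\nabla^2)f^2$, the Lagrangian separates into independent channels $\mathbf q$:

$$
p\mathcal L=\tfrac12\langle f^2\rangle\big[\dot a^2-(1+p\varepsilon\cos2\tau)a^2\big]+\sum_{\mathbf q\ne0}|B_{\mathbf q}|^2\Big\{\frac{\dot b^2}{2s}-\tfrac12(p+\beta s+p\varepsilon\cos2\tau)b^2+\Lambda\Big\},
$$

$$
\Lambda=bJ+\frac s8\big(a^2\dot a^2-\beta a^4\big),\qquad J=\frac s4\dot a^2+\frac12a\ddot a+\frac\beta4(2+s)a^2 . \tag{7}
$$

Dots denote $\partial_\tau$. We have dropped total derivatives and terms that change sign under $\tau\to\tau+\pi$.

The second-order response solves $L_sb=J$. To leading order,

$$
8J=p(s-2+2\kappa s)-p(2+s)\cos2\theta,
$$

so that $8b=z+y\cos2\theta$ with

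$$
z=\frac{s-2+2\kappa s}{1+\kappa s},\qquad y=\frac{s(2+s)}{Q},\qquad Q=4-s+\kappa(4-s^2). \tag{8}
$$

The zero $s_r\in(2,4)$ of $Q$ is the resonance at which two driven phonons merge into one.

Let $M[h]$ be the variation of $\overline\Lambda$ with respect to $a$ in the direction $h$, at fixed $b$. The solvability condition at third order, paired with $f$, is

$$
\tfrac12\partial_\tau\langle f^2\rangle=\tfrac12\nu\Delta\langle f^2\rangle-\sum_{\mathbf q\neq0}|B_{\mathbf q}|^2M[a^\dagger]. \tag{9}
$$

From Eq. (5), $a^\dagger=-\dot a+\frac\nu4\cos3\theta+\xi\cos\theta$. For the first term we use $M[-\dot a]=\overline{\dot bJ}=\overline{\dot b\,L_sb}$. The other two follow directly from Eq. (7). To leading order,

$$
\begin{aligned}
M[-\dot a]&=\nu\zeta\,\overline{\dot b^2}-2\nu\,\overline{b^2\cos2\theta}=\tfrac{\nu}{32}(\zeta y^2-yz),\\
M[\cos3\theta]&=\tfrac1{16}\big\{y\,[\,s-2-\tfrac p4(2+s)]+ps\big\},\\
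M[\cos\theta]&=\tfrac{1+\beta}{64}\,T,\qquad T=(1-v)\big[2(1+\kappa s)z^2-(2+s)y+4(1-2\kappa)s\big].
\end{aligned}\tag{10}
$$

Altogether $M[a^\dagger]=\nu W(s)/64$, where

$$
\begin{aligned}
W&=2\zeta y^2-Uy+V,\\
U&=2z+2-s+(2+s)\big[\tfrac p4-\sigma(1-v)\big],\\
V&=ps-\sigma(1-v)\big[2(1+\kappa s)z^2+4(1-2\kappa)s\big].
\end{aligned}\tag{11}
$$

We set $W(s_r)=+\infty$ and return to this point in Sec. V C.

Equation (9) determines the full dynamics. The cubic term in the equation for $A_{-\mathbf k_1}$ is a sum over quartets with $\mathbf k_1+\dots+\mathbf k_4=0$, and its coefficient is symmetric in $\mathbf k_2,\mathbf k_3,\mathbf k_4$. By isotropy the coefficient depends only on the three numbers $|\mathbf k_1+\mathbf k_j|$. These are unchanged by double exchanges of the four vectors, so the coefficient is fully symmetric. The cubic term is therefore the gradient of the quartic form in Eq. (9), and

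$$
\partial_tA_{\mathbf k}=-\Gamma(k)\frac{\delta\mathcal E}{\delta f}\bigg|_{\mathbf k},\qquad \mathcal E=-\frac\Delta2\langle f^2\rangle+\frac{F}{128},\qquad F=\sum_{\mathbf q\ne0}W(s)\,|B_{\mathbf q}|^2 . \tag{12}
$$

The subscript denotes the Fourier component. From now on $\Delta>0$, and $F$ is evaluated for the normalized shape, $\langle f^2\rangle=1$. A shape with $F>0$ has optimal intensity $32\Delta/F$, at which $\mathcal E=-8\Delta^2/F$. Pattern selection thus amounts to minimizing $F$.

As a check, $T$ describes the nonlinear frequency shift of undamped waves. For two perpendicular standing waves, the ratio of the mutual shift to the self-shift is $4T(2)/T(4)=-\frac83\kappa(1-v^2)$. The coefficients $\lambda(c_1+c_2)$ and $\lambda$ of Ref. [7] correspond to a fixed condensate frequency instead of a fixed atom number, which adds $8\kappa/\omega$ to both. After this constant is removed, their ratio agrees with ours.

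## IV. A lower bound for arbitrary patterns

For mutually perpendicular standing waves with intensity fractions $I_j$,

$$
F=2W(2)+\tfrac12\big[W(4)-4W(2)\big]\sum_jI_j^2 . \tag{13}
$$

If $W(4)>4W(2)$, the best such pattern is the simple cubic lattice, with $F_{\rm sc}=\frac43W(2)+\frac16W(4)$.

For other patterns the phases enter. Four equal waves along tetrahedral directions, with phases summing to $\Phi$, give

$$
F=\tfrac18W(4)+\tfrac34W(\tfrac83)+\tfrac34(1+\cos\Phi)W(\tfrac43),
$$

so one channel can be switched off completely. A global bound has to allow for all cancellations of this kind.

We obtain one by placing an interpolating polynomial below $W$, as in the linear programming bounds of Cohn and Kumar [14]. The constraints come from the permutation symmetry of quartets. The linear constraint below rests on an identity used by Foschi [15]. Combining higher constraints with positivity follows the idea of crossing-symmetry bounds on scattering amplitudes [16]. Related spectral identities on flat tori appear in Ref. [17].

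We measure wave vectors in units of $k$ and put $x=s-2$. Let $m$ be the positive measure on $(-2,2]$ that assigns the weight $|B_{\mathbf q}|^2$ to the point $x=q^2-2$ for each $\mathbf q\neq0$. Then $F=\int W\,dm$. We show that every normalized pattern satisfies

$$
\int(3x+2)\,dm=4,\qquad \int h_+\,dm\ge0,\qquad \int h_-\,dm\ge\frac{256}3, \tag{14}
$$

where

$$
\begin{aligned}
h_+&=\tfrac{64}{15}x+4x^2+\tfrac{10}3x^3-x^4-\tfrac{11}{10}x^5=\tfrac1{30}\,x(4-x^2)(32+30x+33x^2),\\
h_-&=\tfrac{256}{15}x+36x^2+\tfrac{94}3x^3+3x^4+\tfrac{11}{10}x^5 .
\end{aligned}
$$

For a quartet with zero sum, define $x_j=2\mathbf k_1\cdot\mathbf k_{j+1}$ for $j=1,2,3$, so that $x_1+x_2+x_3=-2$. Let $S[g]$ be the sum of $g(x_1,x_2,x_3)A_{\mathbf k_1}A_{\mathbf k_2}A_{\mathbf k_3}A_{\mathbf k_4}$ over all ordered quartets. It depends only on the symmetric part of $g$. Since $B_0=1$,

$$
S[w(x_1)]=w(-2)+\int w\,dm .
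$$

The symmetric part of $3x_1+2$ vanishes, which proves the first relation in Eq. (14).

Next, $x_2-x_3=(\mathbf k_1-\mathbf k_2)\cdot(\mathbf k_3-\mathbf k_4)$. For any function $u$ this implies

$$
S[u(x_1)(x_2-x_3)^2]=\sum_{\mathbf q}u(x)\,\|D_{\mathbf q}\|^2,\qquad D_{\mathbf q}=\sum_{\mathbf k_1+\mathbf k_2=\mathbf q}A_{\mathbf k_1}A_{\mathbf k_2}(\mathbf k_1-\mathbf k_2)^{\otimes2},
$$

with the Frobenius norm. The trace of $D_{\mathbf q}$ is $(2-x)B_{\mathbf q}$. For $\mathbf q\ne0$ the matrix acts in the plane normal to $\mathbf q$, so $\|D_{\mathbf q}\|^2\ge\frac12(2-x)^2|B_{\mathbf q}|^2$. For $\mathbf q=0$ we have $\|D_0\|^2\ge16/3$. Thus, if $u\geq0$,

$$
S[u(x_1)(x_2-x_3)^2]\ge\tfrac{16}3u(-2)+\tfrac12\int u\,(2-x)^2dm . \tag{15}
$$

On the plane $x_1+x_2+x_3=-2$ the following identities hold:

$$
\begin{aligned}
\sum_{\rm cyc}x_1^2(x_2-x_3)^2&=\sum_jw_0(x_j),& w_0&=x^4+\tfrac{20}3x^3+12x^2-\tfrac{32}9,\\
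\sum_{\rm cyc}x_1^3(x_2-x_3)^2&=\sum_jw_1(x_j),& w_1&=-\tfrac35x^5-4x^4-12x^3-16x^2+\tfrac{64}{15}.
\end{aligned}
$$

In terms of the elementary symmetric polynomials, the two lines equal $2e_2^2+12e_3$ and $-2e_2^2-16e_3+3e_2e_3$, respectively.

We choose $u_\pm=x^2(2\pm x)$, which are nonnegative on $[-2,2]$. The left side of Eq. (15) is then $S[w_\pm(x_1)]$ with $w_\pm=2w_0\pm w_1$, where $w_+(-2)=\frac{256}{45}$ and $w_-(-2)=\frac{1024}{45}$. The two inequalities in Eq. (14) follow because

$$
h_\pm=w_\pm-\tfrac12u_\pm(2-x)^2+\tfrac14w_\pm(-2)\,(3x+2).
$$

We now define

$$
H=\tfrac12W(2)(3x+2)+c_+h_++c_-h_-, \tag{16}
$$

$$
c_-=\frac{W(4)-4W(2)}{512},\qquad c_+=c-4c_-,\qquad c=\frac{15}{64}\,e,\qquad e=W'(2)-\tfrac32W(2).
$$

This polynomial is tangent to $W$ at $s=2$ and equal to $W$ at $s=4$. If $c_\pm\ge0$ and $W\ge H$ on $0<s\le4$, then Eq. (14) gives

$$
F\ge\int H\,dm\ge2W(2)+\tfrac{256}3c_-=F_{\rm sc}. \tag{17}
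$$

Suppose further that $c_->0$, and that $W>H$ except at $s=2$ and $s=4$. Equality in Eq. (17) then forces $m$ to be supported at these two points.

If two distinct occupied wave vectors formed an acute angle, we could take the closest such pair. Any other pair with the same sum $\mathbf q$ would lie on the circle that has the first pair as a diameter, and would produce a still closer pair. Hence $B_{\mathbf q}\neq0$ at some $2<s<4$, a contradiction. The standing waves are therefore mutually perpendicular, and Eq. (13) leaves only the cubic lattice.

## V. Stabilization of the cubic lattice

Our main result is the following.

*Let $\omega_c\approx1.564$ be the frequency defined by Eq. (20), and let $1.26\le\omega<\omega_c$. For every damping law (2), the global minimizer of $\mathcal E$ among all finite superpositions of resonant waves is unique up to rotations and translations. It is the simple cubic lattice*

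$$
n\simeq\sqrt{\frac{128\,\Delta}{8W(2)+W(4)}}\;(\cos kr_1+\cos kr_2+\cos kr_3)\cos\Big(\frac{\omega t}2+\frac\pi4\Big). \tag{18}
$$

*For uniform damping, stripes become the unique minimizer immediately above $\omega_c$.*

The quantities $W$, $H$ and $c_\pm$ are linear in $\zeta$, so it suffices to verify the conditions of Sec. IV for the three pure laws. We work in the range $0.09\le\kappa\le0.135$, which contains the stated window. There $3.1<s_r<3.4$, $0.152<v<0.213$ and $0.881<p<0.918$.

### A. Signs of the coefficients

With $\zeta_2=2^{-\sigma}$ and $R=1/\kappa$, Eq. (11) gives

$$
\begin{aligned}
W(2)&=32\zeta_2-16v-2p+8\sigma(1-v^2),\\
W(4)&=8\zeta_2^2R^2+(7-12\sigma)R+p,\\
e&=16\zeta_2(2-\sigma+8\kappa)-12-32\kappa+6p+20v+8v^2+\sigma(8-8v+12v^2+4v^3).
\end{aligned}\tag{19}
$$

The first two quantities decrease with $\kappa$ and the third increases. Their values at the ends of the range yield the following enclosures.

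| $\sigma$ | $W(2)$ | $W(4)$ | $e$ | $c$ | $c_-$ |
|---|---|---|---|---|---|
| 0 | 26.83–27.73 | 491–1067 | 37.38–42.86 | 8.76–10.05 | $\le1.88$ |
| 1/2 | 21.28–22.26 | 227–506 | 22.51–26.21 | 5.27–6.15 | $\le0.83$ |
| 1 | 18.47–19.54 | 73.5–192.3 | 14.69–17.10 | 3.44–4.01 | $\le0.24$ |

Thus $c_+>0$ in all cases, and $c_->0$ for $\sigma=0,\frac12$. For $\sigma=1$, the coefficient $c_-$ decreases with $\kappa$ and vanishes when

$$
2R^2-5R+9p+64v+32v^2=96 . \tag{20}
$$

The root is $\kappa_c\approx0.13475$, which gives $\omega_c=4\sqrt{\kappa_c(1+\kappa_c)}\approx1.564$. Below we assume $\kappa\le\kappa_c$, so that $c_-\ge0$.

### B. Comparison of $W$ and $H$

We use the divided differences $g[2,s]=[g(s)-g(2)]/x$ and $g[2,2,s]=(g[2,s]-g'(2))/x$. The function $U$ is concave, and

$$
U(2)=4v+p-4\sigma(1-v)\le1.74-3.14\sigma,
$$

$$
U[2,s]=\frac{2(1+v)}{1+\kappa s}-1+\frac p4-\sigma(1-v)\le1.66-0.78\sigma .
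$$

Since $U[2,s]>0$ for $s\le2$, it follows that $U\le1.74$ for $s\le2$, and that $U\le4.07-4.23\sigma$ for all $s<s_r$.

**The range $0<s\le1$.** Both $h_\pm$ are nonpositive here. For $h_+$ this is clear from its factorized form. In $h_-/x$, the first three terms exceed $6.7$ and the last two are at least $-6.4$. Hence $H\le\frac12W(2)(3x+2)<-9.2$.

On the other hand, $\zeta\ge1$ and $y\ge0$ give $2\zeta y^2-Uy>-0.4$. Also $V\ge-0.85\,[2(2-s)^2+4s]\ge-6.8$. Thus $W>-7.2>H$.

**The range $1\le s<s_r$.** Here $-1\le x<1.4$, and we must show $W[2,2,s]>H[2,2,s]$. We have

$$
H[2,2,s]=c\,\big(4+\tfrac{10}3x-x^2-1.1x^3\big)+c_-\big(20+18x+7x^2+5.5x^3\big). \tag{21}
$$

Both brackets are positive, so $c$ and $c_-$ may be replaced by their tabulated upper bounds.

For $W$ we need $y(2)=4$, $y'(2)=5+8\kappa\le6.08$, and

$$
y_1\equiv y[2,s]=\frac{10+16\kappa+(1+4\kappa)x}{Q},\qquad y_2\equiv y[2,2,s]=\frac{(1+4\kappa)(6+8\kappa)+\kappa(5+8\kappa)x}{Q}.
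$$

The Taylor series of $y$ in $s$ has nonnegative coefficients, so $y_1$ and $y_2$ are convex in $s$. They also increase with $\kappa$, because $\partial_\kappa y=xg$ with $g=(2+s)y/Q$ positive and increasing in $s$.

At $\kappa=0.09$ and $x=-\frac12$, the values of $y_1,y_2$ are $4.049,\,3.342$ and the slopes are $2.447,\,1.791$. The tangents at this point give

$$
y_1\ge5.2+2.4x,\qquad y_2\ge4.2+1.8x . \tag{22}
$$

We apply the Leibniz rule to Eq. (11). The convexity of $\zeta$ and the concavity of $U$ give

$$
\begin{aligned}
(2\zeta y^2)[2,2,s]&\ge2\zeta_2(8y_2+y_1^2)-\sigma\zeta_2\,y_1(8+xy_1),\\
(Uy)[2,2,s]&\le U(s)\,y_2+y'(2)\,U[2,s],\\
V[2,2,s]&=-2\sigma(1-v)(1+v)^2/(1+\kappa s)\ge-2.32\,\sigma .
\end{aligned}
$$

Consequently,

$$
W[2,2,s]\ge(16\zeta_2-4.07+4.23\sigma)\,y_2+\zeta_2\,y_1\big[(2-\sigma x)y_1-8\sigma\big]-10.1+2.4\sigma . \tag{23}
$$

The right side increases with $y_2$. It also increases with $y_1$, since $(2-\sigma x)(5.2+2.4x)\ge4\sigma$. Inserting Eq. (22) and subtracting the upper bound on Eq. (21) leaves, to two decimals,

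$$
\begin{aligned}
\sigma=0:&\quad16.29+4.05x+8.41x^2+0.72x^3,\\
\sigma=\tfrac12:&\quad12.74+0.36x-0.34x^2+0.16x^3,\\
\sigma=1:&\quad11.97-1.16x-4.39x^2+0.21x^3 .
\end{aligned}
$$

Each of these exceeds $1$ on $-1\le x\le1.4$, which proves the inequality.

**The range $s_r<s\le4$.** We first show that $W$ is convex. Put $Y=-y$. Then

$$
1/Y=\kappa-2(1+\kappa)/s+3/(s+2)
$$

is positive and concave, with slope above $1/24$. Thus $Y$ is decreasing and convex, with $Y\ge2R>14.8$ and $|Y'|\ge Y^2/24>0.6\,Y$.

In this range $\zeta\ge\frac14$, $U\ge-8$, $U'\le1$, $U''\ge-1$ and $V''\ge-4$. Therefore

$$
W''\ge(Y+U)Y''+Y'^2-2|Y'|-Y-4>0 .
$$

The slope at the end point is given by

$$
\begin{aligned}
-W'(4)={}&\zeta_2^2R^2\big[\tfrac43(R+3)+2\sigma\big]+\tfrac16R(R+3)\big[2+\tfrac32p-6\sigma(1-v)\big]\\
&-2R\Big[\frac{2}{1+4\kappa}-1+\frac p4-\sigma(1-v)\Big]-p+12\sigma(1-v).
\end{aligned}
$$

The first term grows with $R$ at a rate above $77$, and the rest changes at a rate below $25$. The minimum is therefore at $\kappa=0.135$. For $\sigma=0,\frac12,1$ it exceeds $795$, $422$ and $212.3$, respectively.

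On $1\le x\le2$ we have $h_+'\ge h_+'(2)=-896/15$ and $h_-'>0$. Since $c_+\le c$, this gives $-H'\le14e-\frac32W(2)$. By the table, this bound is below $560$, $336$ and $211.7$, respectively. Together with convexity and $W(4)=H(4)$, we obtain $W>H$ for $s_r<s<4$.

This proves the optimality and uniqueness of the cubic lattice. Its amplitude in Eq. (18) follows from $\langle f^2\rangle=32\Delta/F_{\rm sc}$.

For $\sigma=1$ and $\kappa$ slightly above $\kappa_c$, we replace $H$ by $\frac18W(4)(3x+2)+c_+h_+$, with $c_+$ chosen to match $W'(2)$. At $\kappa_c$ this coincides with Eq. (16), and the inequalities above are strict. Beyond $\kappa_c$, the minimum of $W-H$ at $s=2$ becomes $W(2)-\frac14W(4)>0$. By continuity, $W>H$ for all $s<4$. Hence $F\ge\frac12W(4)$, and the closest-pair argument shows that only stripes attain equality.

### C. Finite damping

We took $\nu\to0$ at fixed $s$, but a general pattern can have channels arbitrarily close to $s_r$. This does not affect the result.

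Let $W_\nu=64M[a^\dagger]/\nu$ be the cubic coefficient computed with the exact periodic functions $a$, $a^\dagger$ and $b$. Away from $s_r$ no harmonic of $b$ is resonant. There $W_\nu\to W$ uniformly, and with two derivatives near $s=2$ and $s=4$.

Near $s_r$, let $\rho$ be the amplitude of the second harmonic of $b$. The other harmonics are $O(1+\nu\rho)$. In the expression $M[-\dot a]=\overline{\dot bL_sb}$, the damping contributes at least $2\nu\zeta\rho^2$. The drive contributes nothing from the square of the second harmonic, which contains only the harmonics 0 and 4.

Since $a^\dagger+\dot a=O(\nu)$, we obtain $W_\nu\ge\rho^2/C-C(\rho+1)$ for a constant $C$. The second harmonic of $L_sb=J$ gives $\rho\ge C^{-1}/(|s-s_r|+\nu)$. Thus $W_\nu$ is large and positive near $s_r$, uniformly for small $\nu$.

All the strict inequalities above therefore persist. At each frequency in the window, the cubic lattice is the unique minimizer for all sufficiently small $\nu$, with a bound on $\nu$ that is independent of the competing pattern.

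## VI. Planar patterns and slow driving

As the global minimizer of a Lyapunov functional, the cubic lattice is stable, up to symmetries, under Eq. (12) on any finite set of modes that contains it. We now show that many of its competitors are not even metastable.

Consider a stationary pattern and a weak additional wave $\mathbf k\notin K$ that forms no nontrivial quartet with two vectors of $K$. This condition excludes only finitely many circles on the sphere. By Eq. (12), the wave grows at the rate

$$
\Gamma(k)\,\Delta\Big[1-\frac{G(\mathbf k)}F\Big],\qquad G(\mathbf k)=2\sum_{\mathbf k'\in K}|A_{\mathbf k'}|^2\,W(|\mathbf k+\mathbf k'|^2), \tag{24}
$$

with normalized amplitudes.

For a planar pattern, the wave normal to the plane is admissible and has $G=2W(2)$. In our window $F>F_{\rm sc}>2W(2)$, so *every planar pattern is unstable*.

The square lattice is in fact unstable at any frequency with $W(4)\ne4W(2)$. It is unstable to the normal wave if $W(4)>4W(2)$. Otherwise, by Eq. (13), it is unstable to a transfer of intensity between its two waves.

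For slow driving, *there is a constant $c_0>0$, independent of the damping law, such that every stationary pattern with $N<c_0/\kappa$ standing waves is unstable.* Here $\kappa\simeq(\omega/4\mu)^2$.

To see this, take $\kappa\le0.135$. The functions $U$ and $V$ are uniformly bounded and $\zeta\ge\frac14$, so $W\ge-C_1$. Moreover $W(4)\ge\kappa^{-2}$. The weight of $m$ at $s=4$ is $\sum|A_{\mathbf k}|^4\ge1/(2N)$, and its total weight is at most $\langle f^4\rangle\le2N$. Hence

$$
F\ge\frac1{2N\kappa^2}-2C_1N .
$$

For $4-s\ge24\kappa$ we have $Q\ge(4-s)/2$, and so $W\le C_2[1+(4-s)^{-2}]$.

Let $N\le1/(24\kappa)$, and remove from the sphere the caps $|\mathbf k-\mathbf k'|^2<1/N$ around all $\mathbf k'\in K$. They cover at most half of its area. Since $|\mathbf k-\mathbf k'|^2=4-s$ is uniformly distributed on $[0,4]$, the average of $G$ over the remainder is at most $C_2(4+N)\le5C_2N$. Some admissible wave therefore grows whenever $(N\kappa)^{-2}>4C_1+10C_2$, which proves the claim.

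## VII. Conclusions

We have extended the theory of pattern stabilization in a driven BEC from two waves in a plane to arbitrary superpositions in three dimensions. For $1.26\le\omega/\mu<\omega_c/\mu\approx1.564$, the simple cubic lattice is the unique optimal pattern for every damping law (2), and all planar patterns are unstable. The ratio $\omega/\mu\approx1.33$ of the two-dimensional experiment [6] lies in this window. The upper limit is an exact transition to stripes for uniform damping. The lower limit is not claimed to be sharp, although we have shown that no pattern with a fixed number of waves survives as $\omega\to0$.

The reduction from Eq. (1) to Eq. (12) is a multiple-time-scale expansion, as in Refs. [3,7], while the statements about Eq. (12) are proved. They concern weak damping, driving close to the threshold, and modes on the resonant sphere. They do not cover the stronger driving of Ref. [6], the long-wavelength instabilities of Ref. [8], or the number-changing damping of Ref. [2]. The criterion (17) can be applied to any isotropic model once its function $W$ is known. Which structures are selected at lower frequencies remains open.
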